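\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Critical temperature and re-entrance of the magnetic transition in
spin-orbit-coupled Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how temperature moves the transition between the separate
(plane-wave) phase and the single minimum phase of a three-dimensional Bose
gas with equal Rashba and Dresselhaus spin-orbit couplings. The critical line
is derived from the microscopic Hamiltonian to first order beyond mean field,
with all Bogoliubov modes retained. At low temperature it moves as $T^{5/2}$.
At high temperature and for spin-independent interactions it is an elementary
function of the interaction energy $gn$, and its slope changes sign at exactly
one value, $gn\simeq0.014$ recoil energies. Above this value the transition is
re-entrant: heating first destroys the magnetization and then restores it. For
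weak interactions the shift is proportional to the power $3/4$ of the
scattering length and is opposite in sign to the Hartree-Fock result. We also
obtain the jump of the specific heat, a trap-independent onset temperature for
large dense clouds, and the effect of spin-dependent interactions.
\end{abstract}

\maketitle

\section{Introduction}

Spin-orbit coupling (SOC) ties the internal state of a particle to its motion.
In a Bose-Einstein condensate it can be produced by two Raman lasers, which
generate equal Rashba and Dresselhaus terms \cite{Lin}. The ground state then
depends on the Raman coupling $\Omega$. Besides a stripe phase at small
$\Omega$, there is a separate phase (SP), also called the plane-wave phase,
with nonzero momentum and spin polarization, and an unpolarized single minimum
phase (SMP) \cite{Ho,Li}. The SP-SMP transition lies near $\Omega=4E_R$, where
$E_R$ is the recoil energy, and has been observed \cite{ZhangJY}. For a recent
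review see Ref.~\cite{Review}.

Experiments are done at nonzero temperature, and existing theories disagree
about what heating does to this transition. Lian \emph{et al.} \cite{Lian} used
a Dicke model and found that heating turns the SP into the SMP, at a
trap-independent temperature and with a jump of the specific heat. That model
keeps one orbital mode and treats the spins as distinguishable, so it contains
neither phonons nor a thermal Bose cloud. Later work treated the Bose gas
itself, including its condensation temperature and the boundary of the stripe
phase \cite{Zheng,Ji,Yu}. For the SP-SMP boundary, Chen, Liu and Hu
\cite{Chen17,Chen22} solved the Hartree-Fock-Bogoliubov-Popov equations
numerically and concluded that heating enlarges the SP. This approximation
omits the anomalous averages and leaves a nonzero sound velocity at the
transition. Liang and T\"orm\"a \cite{Liang} carried out a systematic one-loop
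calculation, in which that velocity vanishes. They obtained the shift of the
boundary numerically and at zero temperature only.

Here we give the systematic result at nonzero temperature. We use the criterion
of vanishing superfluid stiffness \cite{ZhangYC,Liang} and find the following.
(I) To first order beyond mean field, the critical line at any temperature is
given by an explicit rational summand, Eq.~(\ref{R}). The Landau exponents
survive fluctuations, and the specific heat has the finite jump (\ref{jump}).
(II) For spin-independent interactions, heating always favors the SMP at first.
At high temperature the line is governed by the elementary function
(\ref{closed}), which has exactly one zero, and beyond this zero the line is
re-entrant. The opposite trends of Refs.~\cite{Lian} and \cite{Chen17} thus
occur on different parts of one curve. (III) For weak interactions we obtain
the whole crossover from the quantum to the thermal shift. For large dense
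trapped clouds we obtain an onset temperature independent of the trap and of
the atom number. (IV) A repulsive spin-dependent interaction makes the line
re-entrant at every density for which the transition exists.

\section{Model and Hamiltonian}

We set $\hbar$, $k_B$, the atom mass and the recoil momentum $k_R$ to one, so
that $E_R=1/2$. With $w=\Omega/4E_R$, the Hamiltonian of the two-component Bose
field is
\begin{equation}
H=\int d^3r\Big[\psi^\dagger\Big(\frac{p^2}{2}-p_x\sigma_z-w\sigma_x\Big)\psi
+\frac g2:(\psi^\dagger\psi)^2:+\frac{g_s}2:(\psi^\dagger\sigma_z\psi)^2:\Big].
\label{H}
\end{equation}
Here $g_{\uparrow\uparrow}=g_{\downarrow\downarrow}$,
$g=(g_{\uparrow\uparrow}+g_{\uparrow\downarrow})/2=4\pi a>0$ and
$g_s=(g_{\uparrow\uparrow}-g_{\uparrow\downarrow})/2$. The coupling $g_s$ is
proportional to the effective atom interaction of Ref.~\cite{Lian}, and for
$^{87}$Rb it is about $10^{-3}g$. We treat a uniform gas of density $n$ first
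and add the trap in Sec.~IV. The interaction energies are
\begin{equation}
\mu=gn,\qquad \nu=g_sn .
\end{equation}

In mean-field theory the SP-SMP transition lies at $w=1-\nu$. For $\nu>0$ it is
not preempted by the stripe phase if $2\nu(\mu+\nu)<\mu$ \cite{Li}. We assume
either this condition or $-\mu<\nu\le0$. Both imply $\nu^2<\mu(1-\nu)$, which
makes the transition continuous also at fixed chemical potential.

The expansion parameter is $1/n$. At fixed $\mu$, $\nu$ and $T$, the rescaling
$\psi\to\sqrt n\,\psi$ puts a factor $n$ in front of the action, so the
$L$-loop free energy is of order $n^{1-L}$. Since $na^3\propto\mu^3/n^2$, this
is the usual dilute-gas expansion \cite{Andersen}. We write
$\int_q=\int d^3q/(2\pi)^3$ and $n_B(E)=1/[\exp(E/T)-1]$, and $\omega$ runs
over the bosonic Matsubara frequencies.

\section{Thermodynamic equilibrium equation}

Let $f(k)$ be the free-energy density at fixed $n$ when the condensate has
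momentum $k$ along $x$. It is even in $k$, and the SMP becomes unstable where
the stiffness $\rho=f''(0)$ vanishes. The saddle point of the functional
integral is $\psi=\sqrt n\exp(ikx)|u\rangle$, with $\langle\sigma_z\rangle=s$
and $\langle\sigma_x\rangle=c=\sqrt{1-s^2}$. Minimizing
$f_0=n(k^2/2-ks-wc+\mu/2+\nu s^2/2)$ over $s$ gives $k=s(w/c+\nu)$ and
\begin{equation}
f_0(k)=f_0(0)+\frac n2\Big(1-\frac1{w+\nu}\Big)k^2+\frac{nw}{8(w+\nu)^4}k^4+\dots
\label{f0}
\end{equation}

We write the fluctuation $\chi$ in the basis formed by $|u\rangle$ and the
orthogonal spinor. Its quadratic action is
$\chi^\dagger(B+J)\chi+\frac12(\chi+\chi^*)^TV(\chi+\chi^*)$. With $e=q^2/2$,
\begin{equation}
B=\begin{pmatrix}e&0\\0&e+2w/c\end{pmatrix},\qquad
V=\begin{pmatrix}\mu+\nu s^2&\nu sc\\ \nu sc&\nu c^2\end{pmatrix},\qquad
J=\begin{pmatrix}\alpha&-\gamma\\-\gamma&\beta\end{pmatrix},
\end{equation}
where $\alpha=-i\omega+(k-s)q_x$, $\beta=-i\omega+(k+s)q_x$ and $\gamma=cq_x$.
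Up to a $k$-independent constant, the Gaussian integral gives
\begin{equation}
f_1=\int_q\Big[\frac T2\sum_\omega\ln\Delta-\frac12{\rm Tr}(B+V)
+\frac{{\rm Tr}V^2}{4e}\Big],\qquad
\Delta=\det\begin{pmatrix}B+2V&J\\J&B\end{pmatrix}.
\label{f1}
\end{equation}
The second term comes from normal ordering. The third expresses the bare
couplings through the scattering lengths. At this order the transformation to
fixed density only requires $f_1$ to be evaluated at the saddle point of
density $n$. With $M=B+2V$, the identity $\Delta=\det B\det(M-JB^{-1}J)$ gives
\begin{align}
\Delta={}&eB_{22}\det M+(\alpha\beta-\gamma^2)^2-M_{22}(B_{22}\alpha^2+e\gamma^2)
\nonumber\\
&-M_{11}(B_{22}\gamma^2+e\beta^2)-2M_{12}\gamma(B_{22}\alpha+e\beta).
\label{det}
\end{align}

Since $f_1/f_0=O(1/n)$, we may evaluate $f_1$ at the mean-field critical point.
In all fluctuation terms below, $w$ therefore stands for $1-\nu$. Define
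\begin{equation}
y=q_x^2,\quad b=e+2w,\quad d=e+2\mu,\quad
P=e(e+2)-y=e^2+q_\perp^2,\quad Q=bd-y .
\end{equation}
Here $Q>0$, because $y\le2e$ and $\nu^2<\mu w$. To order $k^2$ we have $s=k$,
$\alpha=-i\omega$, $\beta=-i\omega+2kq_x$, $\gamma^2=y(1-k^2)$,
$B_{22}=b+wk^2$, $M_{11}=d+2\nu k^2$, $M_{12}=2\nu k$ and
$M_{22}=e+2+(w-2\nu)k^2$. Substitution in Eq.~(\ref{det}) gives
$\Delta=\Delta_0+4ikq_x\omega\Gamma+k^2\Delta_2$, where
\begin{align}
\Delta_0&=\omega^4+\omega^2[2y+ed+b(e+2)]+PQ,\nonumber\\
\Gamma&=\omega^2+y+ed+\nu(e+b),\label{poly}\\
\Delta_2&=Q[(w-2\nu)e+y]+P[wd+2\nu b+y]-4e(\nu^2b+yd+2\nu y)
+\omega^2[2w(e+2-3\nu)-6y].\nonumber
\end{align}
We differentiate Eq.~(\ref{f1}) twice, using
${\rm Tr}V^2=\mu^2+\nu^2+2\mu\nu s^2$, and add Eq.~(\ref{f0}). The condition
$\rho=0$ is then the equilibrium equation
\begin{equation}
w_c(T)=1-\nu-\frac{R(T)}n+o\Big(\frac1n\Big),\qquad
R=\int_q\Big\{T\sum_\omega\Big[\frac{\Delta_2}{\Delta_0}
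+\frac{8y\omega^2\Gamma^2}{\Delta_0^2}\Big]-w+\frac{\mu\nu}e\Big\}.
\label{R}
\end{equation}
The SP lies at $w<w_c$, so an increase of $R$ favors the SMP. At $T=0$, $R$ is
the quantity evaluated numerically in Ref.~\cite{Liang}.

We must check that critical fluctuations do not spoil the expansion. For $T>0$
the only soft field is the condensate phase $\theta$. By Eq.~(\ref{f0}) and the
form of $P$, its free energy is
\begin{equation}
\frac12\int d^3r\Big[\rho(\partial_x\theta)^2+n(\nabla_\perp\theta)^2
+\frac n4(\partial_x^2\theta)^2+\frac{nw}4(\partial_x\theta)^4\Big].
\label{phase}
\end{equation}
Terms odd in $\theta$ are excluded by complex conjugation combined with
$\sigma_x$. Relaxation of the density replaces $w$ in the last term by
$w-\nu^2/\mu>0$ for nonuniform fluctuations. At $\rho=0$ the quadratic terms
are invariant under $x\to\ell x$, ${\bf r}_\perp\to\ell^2{\bf r}_\perp$,
$\theta\to\ell^{-1/2}\theta$. The quartic coupling scales as $\ell^{-1}$, and
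all other vertices decrease faster. At $T=0$ imaginary time scales as $\ell^2$,
and the leading vertex, $\partial_\tau\theta(\partial_x\theta)^2$, scales as
$\ell^{-3/2}$. Thus all interactions are irrelevant. This is the same power
counting as for elastic transitions with one soft direction, whose upper
critical dimension is $5/2$ \cite{Cowley,Folk}.

Landau theory therefore applies, with $\rho=n(w-w_c)$ and the quartic term
$nwk^4/8$ at leading order. In the SP its minimum has $k^2=-2\rho/nw$ and lies
lower than $f(0)$ by $\rho^2/2nw$. The entropy is continuous. The polarization
and the jump of the specific heat per volume are
\begin{equation}
s^2=\frac{2(w_c-w)}{w},\qquad
C^{\rm SP}-C^{\rm SMP}=\frac{nT_c}{w}\Big(\frac{dw_c}{dT}\Big)^2 .
\label{jump}
\end{equation}

We now reduce Eq.~(\ref{R}) at low and at high temperature. As $T\to0$, the
excited modes have $\omega\sim q_\perp\sim q_x^2$. In this range
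Eq.~(\ref{poly}) gives the dispersion
\begin{equation}
E=\nu kq_x+\Big[\mu\Big(q_\perp^2+\frac{q_x^4}4+\frac32wk^2q_x^2\Big)\Big]^{1/2}.
\label{phonon}
\end{equation}
Two derivatives of $T\int_q\ln[1-\exp(-E/T)]$ yield
$\int_qq_x^2[3\mu w\,n_B/2E+\nu^2n_B']$. At $k=0$, for any function $\phi$,
\[
\int_qq_x^2\,\phi(E)=\frac{\sqrt2}{3\pi^2\mu^{7/4}}\int_0^\infty E^{5/2}\phi(E)\,dE .
\]
Integrating the $n_B'$ term by parts, we obtain
\begin{equation}
R(T)-R(0)\simeq\frac{\zeta(5/2)}{2(2\pi)^{3/2}}\,
\frac{3\mu w-5\nu^2}{\mu^{7/4}}\,T^{5/2}\qquad(T\to0).
\label{low}
\end{equation}

For $T\gg1,\mu$, count $e$, $y$ and $\omega$ as quantities of order $T$. The
leading part of the summand in Eq.~(\ref{R}) is then
$(w+y\partial_e)[2e/(e^2+\omega^2)]$, whose frequency sum is
$w+2wn_B(e)+2yn_B'(e)$. Since $\int_qyn_B'=-\int_qn_B$, this part, together
with the term $-w$, contributes $-\nu n_T$. Here
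$n_T=2\zeta(3/2)(T/2\pi)^{3/2}$. The rest of the summand is of order $T^{-2}$,
so its terms with $\omega\ne0$ contribute $O(T^{1/2})$. The term $\omega=0$
remains:
\begin{equation}
R=-\nu n_T+T{\cal F}(\mu,\nu)+O(T^{1/2}),\qquad
{\cal F}=\int_q\Big[\frac{\Delta_2}{\Delta_0}\Big|_{\omega=0}
-\frac{2w}e+\frac{2y}{e^2}\Big].
\label{high}
\end{equation}

When $T$ is a finite fraction of the condensation temperature
$T_0=2\pi[n/2\zeta(3/2)]^{2/3}$, one cannot expand in $n_T/n$. We then use the
standard reduction to the static field \cite{Baym,Arnold}. Because $T\gg1$, the
modes with $\omega\neq0$ form a nearly ideal, unpolarized gas of density $n_T$.
They shift the chemical potential by a constant independent of spin and of $k$,
and change the other parameters only at order $gT^{1/2}$. What is left is the
classical theory with Hamiltonian (\ref{H}) and density $n_0=n-n_T$. Its
one-loop term is the static term of Eq.~(\ref{high}). Hence
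\begin{equation}
w_c=1-g_sn_0-\frac T{n_0}{\cal F}(gn_0,g_sn_0)+O(gT^{1/2})+O(g^2T^2)
\label{line}
\end{equation}
at fixed $gn_0$ and $g_sn_0$. In Eqs.~(\ref{phase}) and (\ref{jump}), $n$ is
replaced by $n_0$. The loop parameter is now $T/n_0$. For $gn_0\ll1$ it becomes
$T(gn_0)^{1/4}/n_0$, the relative size of the fluctuations at the healing scale
$q_x^4\sim q_\perp^2\sim gn_0$. It is small except in a narrow region next to
$T_0$.

To evaluate ${\cal F}$, put $\xi=q^2/4$, $t=q_x/q$ and $p=1-t^2$.
Equation (\ref{poly}) becomes
\begin{equation}
\frac{\Delta_2}{\Delta_0}\Big|_{\omega=0}=
\frac{a_2\xi^2+a_1\xi+a_0}{(\xi+p)[\xi^2+(w+\mu-t^2)\xi+w\mu]},
\label{static}
\end{equation}
with
\begin{align}
a_2&=w-2t^2,\nonumber\\
a_1&=\tfrac12w(2+\nu)+\mu(w-\nu)+(1-4\nu-3\mu)t^2-2t^4,\label{as}\\
a_0&=\tfrac12w\mu(2-3\nu+t^2)+\nu w(w-t^2).\nonumber
\end{align}
The subtraction in Eq.~(\ref{high}) is $a_2/\xi$. Write the quadratic factor as
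$(\xi+x_1^2)(\xi+x_2^2)$ with ${\rm Re}\,x_j>0$. Then
\begin{equation}
x_1x_2=\sqrt{w\mu},\qquad Y\equiv x_1+x_2=[(\sqrt w+\sqrt\mu)^2-t^2]^{1/2}.
\end{equation}
The radial integral follows from partial fractions and
\begin{equation}
\int_0^\infty\frac{q^2dq}{2\pi^2}\Big(\frac1{\xi+x^2}-\frac1\xi\Big)=-\frac{2x}\pi .
\label{radial}
\end{equation}

\section{Without spin-dependent interaction}

We first take $g_s=0$, so that $w=1$ in the fluctuation terms. Put
$v=\sqrt\mu$ and $\lambda=v(v+2)$, so that $Y=\sqrt{p+\lambda}$. The ratio
(\ref{static}) equals
\begin{equation}
\frac A{\xi+p}+\frac{(2p-1-A)\xi+4p-7\mu/2}{\xi^2+(p+\mu)\xi+\mu},\qquad
A=\frac32+3p-\frac{4p^2}\mu .
\end{equation}
By Eq.~(\ref{radial}), a numerator $c_1\xi+c_0$ over the quadratic factor
contributes $(2/\pi)[c_0/Y-c_1(Y-v/Y)]$. Therefore
\begin{equation}
\frac\pi2{\cal F}=\frac{5\pi}{8\mu}-\frac{15\pi}{16}-\frac4{v^2}I_3
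-\Big(3+\frac4v\Big)I_2+\Big(v^2+v+\frac{13}2\Big)I_1+\Big(\frac{5v}2-v^2\Big)I_0,
\end{equation}
where $I_j=\int_0^1p^jdt/Y$ and $I_0=\arcsin[1/(1+v)]$. Integrating
$d(tp^jY)/dt$ gives the recursion
\[
(2j+2)I_{j+1}=(2j+1)(1-\lambda)I_j+2j\lambda I_{j-1}+\delta_{j0}\sqrt\lambda .
\]
Collecting terms, we arrive at
\begin{align}
{\cal F}(\mu)={}&\frac{(\mu-1)(3\mu^2+5\mu-10)}{4\pi\mu}\arccos\frac1{1+v}
-\frac\mu4-\frac{3\mu^2}8\nonumber\\
&+\frac{\sqrt{v(v+2)}}{12\pi\mu}\,(9v^4-18v^3+31v^2+20v-30).
\label{closed}
\end{align}
Its limits are
\begin{equation}
{\cal F}=\frac{\sqrt2}{7\pi}\mu^{3/4}-\frac\mu4+\frac{7\sqrt2}{36\pi}\mu^{5/4}+\dots
\quad(\mu\to0),\qquad
{\cal F}\simeq-\frac2{3\pi}\mu^{1/2}\quad(\mu\to\infty).
\label{limits}
\end{equation}

The function ${\cal F}$ has exactly one positive zero, and ${\cal F}/\mu$ has
exactly one stationary point. To see this, let $G=\mu{\cal F}$. Four
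derivatives with respect to $\mu$ remove the inverse cosine:
\begin{equation}
G''''=\frac{15+45v-91v^2-292v^3-223v^4-60v^5-6v^6}
{16\pi v^{9/2}(v+1)^3(v+2)^{7/2}} .
\end{equation}
By Descartes' rule, $G''''$ has one positive zero. Both $G'''$ and $G''$ vanish
at infinity, so by Rolle's theorem each has at most one. Since $G(0)=G'(0)=0$,
the same holds for $G$. Next, $K=\mu G'-2G=\mu^3({\cal F}/\mu)'$ satisfies
$K(0)=K'(0)=0$ and $K''=\mu G'''$, so $K$ also has at most one positive zero.
The limits (\ref{limits}) show that both zeros exist, and that the stationary
point is a negative minimum. Evaluating Eq.~(\ref{closed}) gives
\begin{equation}
{\cal F}(\mu_*)=0\ \text{ at }\ \mu_*\simeq0.0071,\qquad
\min_\mu\frac{{\cal F}}\mu=-c_*\simeq-0.080\ \text{ at }\ \mu_m\simeq0.3 .
\label{numbers}
\end{equation}
In physical units these interaction energies are $0.014E_R$ and $0.6E_R$.

Re-entrance follows at once. By Eq.~(\ref{low}), $R$ initially increases for
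every $\mu$. For $\mu>\mu_*$, Eq.~(\ref{high}) shows that $R\to-\infty$. Hence
$R$ has a maximum $R_{\max}>R(0)$ at some nonzero temperature. For
\begin{equation}
1-R_{\max}/n<w<1-R(0)/n
\label{window}
\end{equation}
the ground state is the SP, heating produces the SMP, and further heating
restores the SP. Closer to $T_0$, the energy $gn_0$ falls below $\mu_*$, and
Eq.~(\ref{line}) returns the gas to the SMP. As $n\to\infty$ the loop parameter
tends to zero at all three crossings. If $w$ is close to $w_c(0)$, the first
crossing is at
\begin{equation}
T_c=\Big[\frac{2(2\pi)^{3/2}}{3\zeta(5/2)}\,n\mu^{3/4}\,(w_c(0)-w)\Big]^{2/5},
\end{equation}
and the jump (\ref{jump}) there is proportional to $T_c^4$. For
$1,\mu\ll T_c\ll T_0$ the jump per atom is $T_c{\cal F}^2/n^2$.

We also see that $w_c\to1$ in the dilute limit at every fixed $T/T_0<1$. A
thermal SP-SMP transition thus occurs only for $\Omega$ near $4E_R$. In the
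Dicke model \cite{Lian} it occurs for every subcritical $\Omega$.

For $\mu,T\ll1$ the whole crossover can be found. Only the lower band
$\epsilon=q_\perp^2/2+q_x^4/8$ matters, and Eq.~(\ref{poly}) reduces to the
dispersion
\begin{equation}
E=\tfrac12kq_x^3+\sqrt{\epsilon_k(\epsilon_k+2\mu)},\qquad
\epsilon_k=\epsilon+\tfrac34k^2q_x^2 .
\end{equation}
With $\eta(E)=\sqrt{E^2+\mu^2}-\mu$, the number of modes per volume below $E$ is
\begin{equation}
{\cal N}(E)=\frac1{4\pi^2}\int dq_x\Big[\eta\big(E-\tfrac12kq_x^3\big)
-\tfrac18q_x^4-\tfrac34k^2q_x^2\Big]_+ ,
\end{equation}
and the thermal free energy is $-\int{\cal N}n_B\,dE$. At $k=0$ the integration
ends at $\pm q_m$, where $q_m^4=8\eta$. In $4\pi^2\partial_k^2{\cal N}$ the
interior contributes $\eta''q_m^7/14-q_m^3$, and the moving end points
contribute $\eta'^2q_m^3$. The zero-point term is
$\frac34\int_qq_x^2[(\epsilon+\mu)/\sqrt{\epsilon(\epsilon+2\mu)}-1]$, which is
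a beta integral. Together they give
\begin{equation}
R\simeq\frac{\Gamma(1/4)^2}{7\pi^{5/2}}\,\mu^{7/4}
+\frac{\mu^2}{28\pi^2}\int_0^\infty
\frac{(8\eta)^{3/4}(3\eta+7\mu)}{(\eta+\mu)^3}\,n_B(E)\,dE ,
\label{weak}
\end{equation}
where $\Gamma(1/4)$ is Euler's gamma function. The weight is positive, so in
this limit heating favors the SMP monotonically. For $T\ll\mu$,
Eq.~(\ref{weak}) reproduces Eq.~(\ref{low}). For $T\gg\mu$ we replace $n_B$ by
$T/E$ and use
\[
\int_0^\infty\frac{\eta^{-1/4}(3\eta+7)}{(\eta+1)^2(\eta+2)}\,d\eta=2^{1/4}\pi .
\]
The result is $\sqrt2\,T\mu^{3/4}/7\pi$. This confirms the first term of
Eq.~(\ref{limits}) by an independent calculation.

It is instructive to compare with Hartree-Fock theory. The $k$-dependent
exchange energy is $\mu c\Sigma/2$, where $\Sigma$ is the density of $\sigma_x$
in the ideal thermal cloud. This gives $R_{\rm HF}=-\mu\Sigma/2$. At high
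temperature $\Sigma\simeq T\int_q2/P=T/2$, so $R_{\rm HF}\simeq-\mu T/4$, which
is the \emph{second} term of Eq.~(\ref{limits}). The true leading shift is
proportional to $a^{3/4}T$ and has the opposite sign. For $\mu>\mu_*$ the
Hartree-Fock sign is right, but by Eq.~(\ref{numbers}) the size is too large by
a factor of at least $1/4c_*\simeq3.1$.

Finally, we add a smooth trap. In the local density approximation,
Eq.~(\ref{line}) gives
\begin{equation}
\frac{\rho({\bf r})}{n_0({\bf r})}=w-1+gT\,
\frac{{\cal F}(gn_0({\bf r}))}{gn_0({\bf r})}.
\end{equation}
A phase gradient confined to part of the cloud costs transverse kinetic energy,
so a local instability criterion needs justification. If $\rho\ge0$ everywhere,
the quadratic part of Eq.~(\ref{phase}) is nonnegative. Suppose instead that
$\rho\le-\delta\,n_0$ in a ball of radius $\ell$, with $0<\delta\ll1$. Take
$\theta=\cos\kappa x$ times a smooth envelope supported in the ball. The
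quadratic form is bounded above by a positive multiple of
$-\delta\kappa^2+\kappa^4/4+O(\ell^{-2})$. For $\kappa^2=2\delta$ this is
negative once $\ell\gg1/\delta$. For large clouds the instability therefore
begins where $\rho/n_0$ first vanishes.

If the central value of $gn_0$ exceeds $\mu_m$, the minimum of $\rho/n_0$ is
$w-1-c_*gT$. For $\Omega>4E_R$, heating then produces magnetic order on the
shell $gn_0({\bf r})=\mu_m$. In physical units the onset temperature is
\begin{equation}
k_BT_c=\frac{\Omega-4E_R}{8\pi c_*k_Ra}\simeq0.50\,\frac{\Omega-4E_R}{k_Ra},
\label{trap}
\end{equation}
independent of the trap and of the atom number. This requires
$k_Ra\ll\Omega/4E_R-1\ll1$, and $k_BT_c$ large compared with the central
$gn_0$. It refers to the bulk of the condensate, outside the thin surface layer
where the loop parameter is not small.

\section{With spin-dependent interaction}

For $g_s\ne0$ we apply Eq.~(\ref{radial}) to the three poles of
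Eq.~(\ref{static}) and combine the terms over a common denominator. With
$h=Y\sqrt p+\sqrt{w\mu}$ and the coefficients (\ref{as}), we find
\begin{equation}
{\cal F}(\mu,\nu)=\frac2\pi\int_0^1dt\Big[\frac{a_0+a_1h+a_2h^2}{Y(p+h)}
-a_2(\sqrt p+Y)\Big].
\label{general}
\end{equation}
Equations (\ref{line}) and (\ref{general}) give the high-temperature critical
line, including its first fluctuation correction. The leading term of
Eq.~(\ref{line}), inserted in Eq.~(\ref{jump}), gives
\begin{equation}
T_c\simeq T_0\Big(1-\frac{1-w}{g_sn}\Big)^{2/3},\qquad
C^{\rm SP}-C^{\rm SMP}\simeq\frac{9g_s^2n_0n_T^2}{4wT_c},
\label{Tcs}
\end{equation}
for $w$ between $1-g_sn$ and $1$. This term simply reflects the depletion of
the condensate. For $g_s<0$ heating leads from the SP to the SMP. For $g_s>0$
it leads from the SMP to the SP, which is the trend found in
Ref.~\cite{Chen17}. Since $T_c$ is now set by the condensate density, it
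depends on the trap when one is present.

The low-temperature behavior is different. For $\nu>0$, the condition
$2\nu(\mu+\nu)<\mu$ gives $\nu^2<\mu w/2$, so the coefficient in
Eq.~(\ref{low}) is positive. At high temperature
$R\simeq-\nu n_T\to-\infty$. Thus $R$ again has a maximum above $R(0)$. The
sequence SP $\to$ SMP $\to$ SP occurs in the window (\ref{window}), shifted by
$-\nu$, for \emph{every} $g_s>0$ at which the transition exists. No threshold
in $\mu$ is needed.

For $\nu<0$ we have $R\to+\infty$. If $5\nu^2<3\mu w$, heating favors the SMP
at both ends of the line. If $5\nu^2>3\mu w$, then $R$ first decreases, and the
reverse sequence SMP $\to$ SP $\to$ SMP occurs for $w$ slightly above $w_c(0)$.

\section{Conclusions and Remarks}

We have derived the finite-temperature SP-SMP boundary of the dilute Bose gas
to first order beyond mean field, and evaluated it at low temperature, at high
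temperature and for weak interactions. Phase fluctuations favor the SMP, while
exchange with the thermal cloud favors the SP. For spin-independent
interactions their competition is described by Eq.~(\ref{closed}), and the
boundary is re-entrant for $gn>0.014E_R$. This includes typical $^{87}$Rb
densities, where $gn\simeq0.4E_R$ \cite{Chen17}, although the re-entrant window
has a width of only order $1/n$. The finite jump of the specific heat
anticipated in Ref.~\cite{Lian} survives spatial fluctuations. For $g_s=0$,
however, it is of second order in $1/n$ at fixed temperature and hence small.

We close with two remarks. First, the results are asymptotic in the gas
parameter, in the same sense as the Lee-Huang-Yang expansion. Higher loops are
controlled by power counting, not by mathematically rigorous bounds. The
high-temperature formulas have relative corrections of order $T^{-1/2}$, so for
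$k_BT\sim E_R$ one should use Eq.~(\ref{R}) itself. Second, $\mu_*$ is the exact
threshold for the sign of the high-temperature slope at this order, and
$\mu>\mu_*$ suffices for re-entrance. We have not shown that $R(T)$ has only one
turning point, nor that it is monotonic for every $\mu<\mu_*$.

\begin{thebibliography}{99}
\bibitem{Lin} Y.-J. Lin, K. Jim\'enez-Garc\'ia, and I. B. Spielman, Nature
\textbf{471}, 83 (2011).
\bibitem{Ho} T.-L. Ho and S. Zhang, Phys. Rev. Lett. \textbf{107}, 150403 (2011).
\bibitem{Li} Y. Li, L. P. Pitaevskii, and S. Stringari, Phys. Rev. Lett.
\textbf{108}, 225301 (2012).
\bibitem{ZhangJY} J.-Y. Zhang \emph{et al.}, Phys. Rev. Lett. \textbf{109},
115301 (2012).
\bibitem{Review} G. I. Martone and S. Stringari, arXiv:2608.10722.
\bibitem{Lian} J. Lian, Y. Zhang, J.-Q. Liang, J. Ma, G. Chen, and S. Jia,
\emph{Thermodynamics of spin-orbit-coupled Bose-Einstein condensates},
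arXiv:1209.0346.
\bibitem{Zheng} W. Zheng, Z.-Q. Yu, X. Cui, and H. Zhai, J. Phys. B
\textbf{46}, 134007 (2013).
\bibitem{Ji} S.-C. Ji \emph{et al.}, Nat. Phys. \textbf{10}, 314 (2014).
\bibitem{Yu} Z.-Q. Yu, Phys. Rev. A \textbf{90}, 053608 (2014).
\bibitem{Chen17} X.-L. Chen, X.-J. Liu, and H. Hu, Phys. Rev. A \textbf{96},
013625 (2017).
\bibitem{Chen22} X.-L. Chen, X.-J. Liu, and H. Hu, arXiv:2203.02921.
\bibitem{Liang} L. Liang and P. T\"orm\"a, Phys. Rev. A \textbf{100}, 023619
(2019); arXiv:1903.08182.
\bibitem{ZhangYC} Y.-C. Zhang, Z.-Q. Yu, T. K. Ng, S. Zhang, L. Pitaevskii, and
S. Stringari, Phys. Rev. A \textbf{94}, 033635 (2016).
\bibitem{Andersen} J. O. Andersen, Rev. Mod. Phys. \textbf{76}, 599 (2004).
\bibitem{Cowley} R. A. Cowley, Phys. Rev. B \textbf{13}, 4877 (1976).
\bibitem{Folk} R. Folk, H. Iro, and F. Schwabl, Z. Phys. B \textbf{25}, 69 (1976).
\bibitem{Baym} G. Baym, J.-P. Blaizot, M. Holzmann, F. Lalo\"e, and
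D. Vautherin, Phys. Rev. Lett. \textbf{83}, 1703 (1999).
\bibitem{Arnold} P. Arnold, G. Moore, and B. Tom\'a\v{s}ik, Phys. Rev. A
\textbf{65}, 013606 (2001).
\end{thebibliography}

\end{document}
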